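\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Full-band shape-preserving beam transmission through non-Hermitian disordered lattices of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that gain and loss alone can cancel Anderson localization across the whole band of a waveguide lattice with given random couplings. The required profile is static and follows from a convex problem, the Toda lattice in imaginary time. For bounded positional disorder of any strength, the gain is bounded independently of the lattice size and the spectrum is real. For independent displacements every forward Bloch wave survives, and the mean-square distortion of a beam obeys a bound that depends neither on the sample length nor on the propagation distance. For general stationary coupling disorder the Lyapunov exponent vanishes throughout the band, and no bounded stationary on-site potential achieves this with less gain and loss.
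\end{abstract}

\maketitle

\section{Introduction}

In one dimension, even weak disorder stops a wave after a finite distance \cite{anderson}. Waveguide arrays display this localization directly, both when the propagation constants are random and when the spacings are \cite{arrays}. Short-range correlations can restore transmission at isolated energies \cite{dimer}, and an imaginary gauge field can restore it over a range of energies at the cost of nonreciprocal couplings \cite{gauge}. It is therefore natural to ask how much transparency can be recovered in a given reciprocal lattice by amplifying or damping its individual channels.

Non-Hermitian photonics offers two approaches. The first is based on constant-intensity (CI) waves, which cross a suitable gain-loss landscape without backscattering \cite{ci}. They have been observed in acoustics and optics \cite{ciexp}, and they tolerate enough detuning to carry pulses \cite{pulse}. The second is based on the spatial Kramers-Kronig relations \cite{kk}, which make continuous disordered media perfectly transmitting \cite{king}. Longhi showed that this mechanism fails for static on-site potentials on a lattice, because of Bragg scattering \cite{longhi}. Drifting or modulated potentials can still be invisible \cite{longhi,pinotti}, as can special lattices generated by Darboux transformations \cite{darboux}. Correlated gain and loss have also been used to suppress scattering in the Born approximation \cite{lee}.

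Our starting point is the work of Tzortzakakis, Makris, Rotter and Economou \cite{source}, who applied the CI method to waveguide lattices. For samples of 50 channels they found numerically that Gaussian beams pass almost undistorted. For random couplings the transmission stayed close to unity up to detunings of about 20\%. Their design is exact at one wavenumber, and gives no control of the error in long samples. Here we construct, for given random couplings, a single gain-loss profile that is exact at every forward wavenumber, even when the disorder fills an infinite lattice. We prove that the distortion of a beam does not accumulate and that the lattice has no exponentially growing modes. We also determine the gain and loss needed for full-band delocalization, and show that the CI design does not achieve it. To our knowledge, no earlier static reciprocal design does so for prescribed lattice disorder. All results are analytical.

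\section{Disordered waveguide array}

We use the coupled mode equations of Ref.~\cite{source},
\begin{equation}
i\frac{\partial\psi_j}{\partial z}+(H\psi)_j=0,\qquad (H\psi)_j=c_j\psi_{j+1}+c_{j-1}\psi_{j-1}+\epsilon_j\psi_j ,
\label{model}
\end{equation}
for $j\in\mathbb Z$. The couplings $c_j>0$ are given. We are free only to choose $\epsilon_j=i\gamma_j$, where $\gamma_j$ is real and independent of $z$; positive values mean loss. The clean lattice $H_0$ has $c_j=1$ and $\epsilon_j=0$. Its Bloch waves have propagation constant $E=2\cos k$ and transverse velocity $2\sin k$, so the forward waves are those with $0<k<\pi$.

We consider two kinds of disorder. In Secs.~IV and V the waveguides are displaced from a regular grid. Evanescent coupling is exponential in the spacing, so
\begin{equation}
c_j=e^{u_{j+1}-u_j},\qquad |u_j|\le U ,
\label{pos}
\end{equation}
where $-u_j$ is the displacement in units of the decay length. The sequence $u_j$ need not be smooth, and $U$ need not be small. A sample of $M$ channels corresponds to $u_j=0$ outside $1\le j\le M$, but the disorder may also extend to infinity. In Sec.~VI the $c_j$ form a general stationary sequence, for example an independent one.

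We write $\nabla^+w_j=w_{j+1}-w_j$, $\nabla^-w_j=w_j-w_{j-1}$ and $\Delta=\nabla^+\nabla^-$. Brackets $\langle\cdot\rangle$ denote disorder averages, $\|\cdot\|_p$ is the $\ell^p$ norm, and $\|\cdot\|$ is the $\ell^2$ or operator norm. In Secs.~IV and V the constants $C$ depend only on an upper bound for $U$ and on the interval of wavenumbers considered. They never depend on $M$, $j$ or $z$.

\section{Continuous limit and the Toda flow}

The continuous problem suggests what to look for. A Kramers-Kronig potential $V(x)$ extends analytically to the upper half plane. The displaced potentials $V(x+is)$ obey $\partial_sH=[i\partial_x,H]$ and fade away as $s\to\infty$. This connects the medium to empty space and explains its transparency \cite{complex}.

A lattice has no continuous translations. We replace $i\partial_x$ by the operator $(B\psi)_j=i(c_j\psi_{j+1}-c_{j-1}\psi_{j-1})$, which acts as $-2\sin k$ on the clean lattice, and let $c_j$ and $\gamma_j$ depend on an auxiliary variable $s\ge0$. With a prime for $\partial_s$, comparison of matrix elements shows that $H'=[B,H]$ is equivalent to
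\begin{equation}
c_j'=-c_j(\gamma_{j+1}-\gamma_j),\qquad \gamma_j'=2(c_j^2-c_{j-1}^2).
\label{toda}
\end{equation}
These are Flaschka's equations for the Toda lattice \cite{flaschka} in imaginary time. They keep the couplings real and the potential purely imaginary. We solve them by setting $v_j=\nabla^+u_j$, $c_j=e^{v_j}$ and $\gamma_j=-u_j'$, where
\begin{equation}
u_j''=2\left(e^{2v_{j-1}}-e^{2v_j}\right),\qquad u_j(0)=u_j .
\label{bvp}
\end{equation}
For small and smooth $u$ this becomes the Laplace equation $\partial_s^2u+4\partial_x^2u=0$. The disorder is thus a boundary value, and we take the gain-loss profile to be the normal derivative of its bounded extension:
\begin{equation}
\epsilon_j=i\gamma_j,\qquad \gamma_j=-u_j'(0).
\label{design}
\end{equation}

Several of these ingredients are known. Horsley used Korteweg-de Vries flows to deform continuous optical media \cite{kdv}. The Toda equations with this sign arise as a reduction of Nahm's equations \cite{sutcliffe}, which Donaldson treated variationally \cite{donaldson}. Complex periodic operators with the spectrum of the free one were studied by Gasymov and, on the lattice, by Papanicolaou \cite{periodic}. Our contribution is to use the boundary value problem (\ref{bvp}) to compensate prescribed disorder, with estimates that are uniform in its length.

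\section{Gain and loss for positional disorder}

In this section $u_j$ is any real sequence with $|u_j|\le U$. We show that Eq.~(\ref{bvp}) has exactly one bounded solution and that $H(s)$ approaches $H_0$.

\emph{Existence.} Take $N$ consecutive values $u_j$ centred at $j=0$ and repeat them periodically. Among $N$-periodic $u_j(s)$ with these values at $s=0$ and with $u_j(N)=0$, minimize
\begin{equation}
\int_0^N\sum_{j=1}^N\left[\tfrac12(u_j')^2+e^{2v_j}-2v_j\right]ds .
\label{action}
\end{equation}
The functional is coercive and strictly convex. It therefore has a unique minimizer, which is smooth and solves Eq.~(\ref{bvp}). Clipping $u_j(s)$ to $[-U,U]$ does not increase the functional, so $|u_j(s)|\le U$. The equation then gives $|u_j''|\le4\sinh4U$, and Taylor's formula gives $h|u_j'|\le2U+2h^2\sinh4U$ for $0<h\le1/2$. With $h^2=U/\sinh4U$ we obtain
\begin{equation}
|\gamma_j(s)|\le4\sqrt{U\sinh4U}.
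\label{gain}
\end{equation}

To show that the couplings relax, we compare pairs of sites, as in the method of Ref.~\cite{andrews}. Define
\[
y=1+e^{-2U}s,\qquad \Phi_l(s)=4U(1-e^{-l/y}),\qquad Z=u_j(s)-u_m(s)-\Phi_{|j-m|}(s).
\]
Suppose that $Z>0$ somewhere. Since $u$ is periodic and $\Phi_l$ increases with $l$, the maximum of $Z$ over $(j,m,s)$ is attained. There $l=|j-m|\ge1$ and $0<s<N$, because $\Phi_1(0)>2U$ and $u(N)=0$. Maximality in $j$ and in $m$ gives
\[
\Delta u_j\le-\delta,\qquad \Delta u_m\ge\delta,\qquad \delta=2\Phi_l-\Phi_{l+1}-\Phi_{l-1}\ge4Uy^{-2}e^{-l/y}.
\]
By the mean value theorem, Eq.~(\ref{bvp}) has the form $u_j''=-4b\,\Delta u_j$ with $b\ge e^{-4U}$. Hence $u_j''-u_m''\ge8e^{-4U}\delta$. On the other hand, with $t=l/y$,
\[
\Phi_l''=4Ue^{-4U}y^{-2}e^{-t}(2t-t^2)\le e^{-4U}\delta .
\]
Thus $Z''>0$ at the maximum, which is impossible. So $Z\le0$ everywhere, and taking $l=1$ gives
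\begin{equation}
|v_j(s)|\le\frac{4U}{1+e^{-2U}s}.
\label{relax}
\end{equation}
None of these bounds depends on $N$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a solution on the infinite lattice, for all $s\ge0$, that satisfies the same bounds.

\emph{Uniqueness.} The difference $d$ of two bounded solutions obeys
\[
d_j''+4\nabla^-(b_j\nabla^+d_j)=0,\qquad 0<b_j(s)\le b_{\max}.
\]
Every bounded solution of such an equation satisfies the maximum principle
\begin{equation}
\|d(s)\|_\infty\le\|d(0)\|_\infty .
\label{max}
\end{equation}
Indeed, suppose that $\sup d>\sup d(0)$. For small $\eta,\eta'>0$, the function $d_j(s)-\eta\sqrt{1+s}-\eta'|j|$ has its maximum at some $s>0$, which is bounded independently of $\eta'$. At that point the equation gives $0\le-\frac\eta4(1+s)^{-3/2}+8b_{\max}\eta'$, and this fails for small $\eta'$. The same argument applies to $-d$.

The bounded solution is therefore unique, and it shifts along the lattice with its data. Comparing $u_{j+1}$ with $u_j$ in Eq.~(\ref{max}) gives $\|v(s)\|_\infty\le\|v(0)\|_\infty$. Compactness and uniqueness also show that $u_j(s)$ and $\gamma_j(s)$ are continuous under bounded pointwise convergence of the data.

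\emph{Behavior at large $s$.} Let $\Omega$ be the convolution with Fourier symbol $4|\sin(q/2)|$, so that $\Omega^2=-4\Delta$, and let $P_\tau=e^{-\tau\Omega}$. If $D$ is a product of $n\le2$ factors chosen from $\nabla^\pm$ and $\Omega$, the kernel $g_j$ of $DP_\tau$ satisfies
\begin{equation}
\|g\|_2\le C(1+\tau)^{-n-1/2},\qquad \|g\|_1\le C(1+\tau)^{-n}.
\label{kernel}
\end{equation}
To see this, note that on $|q|\le\pi$ the symbol is bounded by $C|q|^ne^{-\tau|q|}$, and its derivative by $C(n|q|^{n-1}+\tau|q|^n)e^{-\tau|q|}$. Parseval's identity gives the first bound and $\|jg_j\|_2\le C(1+\tau)^{-n+1/2}$. The second bound follows from the Cauchy-Schwarz inequality with the weight $1+j^2/(1+\tau)^2$.

Equation (\ref{bvp}) can be written as $u''+4\Delta u=-2\nabla^-\mathcal N$, where $\mathcal N=e^{2v}-1-2v$. By Eq.~(\ref{relax}), $\|\mathcal N(s)\|_\infty\le CU^2(1+s)^{-2}$. It follows that
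\begin{equation}
u(s)=P_su(0)+\int_0^\infty ds_1\int_{|s-s_1|}^{s+s_1}d\tau\;\nabla^-P_\tau\,\mathcal N(s_1).
\label{duhamel}
\end{equation}
In fact, differentiation shows that the right side solves the same linear equation with the same boundary value. It is bounded, because the $\tau$ integral has norm at most $C\ln(1+2s_1)$ on $\ell^\infty$. The two sides therefore agree by Eq.~(\ref{max}).

When we apply $\nabla^+$ or $\partial_s$ to Eq.~(\ref{duhamel}), the operator acting on $\mathcal N(s_1)$ becomes, respectively,
\[
\int_{|s-s_1|}^{s+s_1}\Delta P_\tau\,d\tau\qquad\text{or}\qquad \nabla^-\left[P_{s+s_1}-\mathrm{sgn}(s-s_1)P_{|s-s_1|}\right].
\]
For $s_1<s$ the second operator equals $-\int_{s-s_1}^{s+s_1}\Omega\nabla^-P_\tau\,d\tau$, and for $s_1>s$ we bound its two terms separately. By Eq.~(\ref{kernel}), both operators have norm on $\ell^\infty$ at most
\[
\frac{C(1+s_1)}{(1+|s-s_1|)(1+s+s_1)} .
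\]
Since $\int_0^\infty(1+s_1)^{-1}(1+|s-s_1|)^{-1}ds_1\le C\ln(2+s)/(1+s)$, we arrive at
\begin{equation}
\|v(s)-\nabla^+P_su(0)\|_\infty+\|\gamma(s)-\Omega P_su(0)\|_\infty\le CU^2\,\frac{\ln(2+s)}{(1+s)^2}.
\label{lin}
\end{equation}
At any disorder strength, the flow thus differs from its linearization by a term that is integrable in $s$. At $s=0$, Eq.~(\ref{lin}) also gives the weak-disorder form of the design,
\begin{equation}
\gamma_j=\frac8\pi\sum_m\frac{u_m}{1-4(j-m)^2}+O(U^2).
\end{equation}
The leading term is a discrete Hilbert transform of $\ln c_j$, so Eq.~(\ref{design}) is a nonlinear Kramers-Kronig relation between couplings and gain.

\emph{Spectrum.} Equations (\ref{kernel}) and (\ref{lin}) give $\|H(s)-H_0\|\le CU/(1+s)$. Let $W'=BW$ with $W(0)=1$. Then $H(s)=WH(0)W^{-1}$ and $\|W^{\pm1}\|\le\exp(2e^{2U}s)$. Because $H_0$ is Hermitian, the spectrum of $H=H(0)$ lies within $CU/(1+s)$ of $[-2,2]$ for every $s$. Moreover,
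\[
\|e^{iHz}\|\le\exp\left[4e^{2U}s+\frac{CU|z|}{1+s}\right].
\]
Letting $s\to\infty$ in the first statement and choosing $s=\sqrt{|z|}$ in the second, we have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{For all couplings of the form (\ref{pos}), the profile (\ref{design}) is well defined and obeys $|\gamma_j|\le4\sqrt{U\sinh4U}$. The spectrum of $H$ is contained in $[-2,2]$, and $\|e^{iHz}\|\le e^{C\sqrt{|z|}}$.}

\section{Wavepackets for positional disorder}

We now take the $u_j$ to be independent, with $\langle u_j\rangle=0$ and $|u_j|\le U$. Their distributions may differ, so finite and infinite samples are treated together. The distortion of a wave at site $j$ will be controlled by
\[
X_j=\int_0^\infty\left(|v_j(s)|+|\gamma_j(s)|+|\gamma_{j+1}(s)|\right)ds .
\]
Hoeffding's inequality implies $\langle|\sum_mg_mu_m|^p\rangle^{1/p}\le C\sqrt p\,U\|g\|_2$ for $p\ge1$ \cite{vershynin}. For the linear terms in Eq.~(\ref{lin}) we have $\|g\|_2\le C(1+s)^{-3/2}$, which is integrable. Minkowski's inequality therefore gives
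\begin{equation}
\langle X_j^p\rangle^{1/p}\le C\sqrt p\,U .
\label{moments}
\end{equation}
In particular, almost surely all $X_j$ are finite, and their exponential moments are bounded uniformly in $j$.

\emph{Bloch waves.} Put $\lambda=e^{ik}$ and $E=\lambda+\lambda^{-1}$, and define
\[
T_j=\begin{pmatrix}0&1\\-c_{j-1}/c_j&(E-\epsilon_j)/c_j\end{pmatrix},\qquad
A_j=\begin{pmatrix}-\gamma_j-2i\lambda&2ic_j\\-2ic_j&\gamma_{j+1}+2i\lambda^{-1}\end{pmatrix}.
\]
The transfer matrix $T_j$ maps $(f_{j-1},f_j)^T$ to $(f_j,f_{j+1})^T$ for solutions of $Hf=Ef$. Multiplying out, with $\epsilon_j=i\gamma_j$ and Eq.~(\ref{toda}), one finds
\begin{equation}
T_j'=A_jT_j-T_jA_{j-1}.
\label{zc}
\end{equation}
As $s\to\infty$, $A_j$ tends to the matrix $A_\infty$ of the clean lattice. This matrix annihilates $Y_\infty=(1,\lambda)^T$ and has trace $4\sin k$, so
\[
e^{-\tau A_\infty}=1-\frac{1-e^{-4\tau\sin k}}{4\sin k}\,A_\infty .
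\]
Fix a compact interval $I\subset(0,\pi)$. In a complex neighborhood of $I$ we have $\mathrm{Re}\,\sin k>0$, and $e^{-\tau A_\infty}$ is uniformly bounded for $\tau\ge0$. This is the step that singles out forward waves.

By variation of constants, a solution of $Y_j'=A_jY_j$ tends to $Y_\infty$ as $s\to\infty$ precisely when it is a bounded solution of
\begin{equation}
Y_j(s)=Y_\infty-\int_s^\infty e^{-(\tau-s)A_\infty}\left[A_j(\tau)-A_\infty\right]Y_j(\tau)\,d\tau .
\label{volterra}
\end{equation}
We have $\int_0^\infty\|A_j-A_\infty\|ds\le CX_j$, so the $n$th iterate is bounded by $C(CX_j)^n/n!$. Hence Eq.~(\ref{volterra}) has a unique bounded solution, analytic in $k$. The first component $\chi_j(k)$ of $Y_j(0)$ satisfies
\begin{equation}
|\chi_j(k)-1|\le\Lambda_j\equiv CX_je^{CX_j},\qquad \langle\Lambda_j^2\rangle\le CU^2 ,
\label{chi}
\end{equation}
where the last bound follows from Eq.~(\ref{moments}) and the Cauchy-Schwarz inequality.

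By Eq.~(\ref{zc}), $T_jY_{j-1}$ solves the same differential equation as $Y_j$, and it tends to $\lambda Y_\infty$. Uniqueness gives $T_jY_{j-1}=\lambda Y_j$. At $s=0$ this says that
\begin{equation}
f_j=\chi_j(k)\,e^{ikj}\qquad\text{solves}\qquad Hf=2\cos k\,f .
\label{bloch}
\end{equation}
The same lattice therefore supports a forward wave at every $k\in(0,\pi)$, with exactly the clean dispersion relation.

\emph{Beams.} Let $\hat\phi$ be any square-integrable spectrum on $I$. We compare the clean beam $\phi$ with the corresponding beam $\psi$ in the disordered lattice:
\begin{equation}
\phi_j(z)=\int_I\hat\phi(k)e^{ikj+2iz\cos k}dk,\qquad
\psi_j(z)=\int_I\hat\phi(k)\chi_j(k)e^{ikj+2iz\cos k}dk .
\label{beams}
\end{equation}
Let $\zeta(k)$ be a smooth cutoff, equal to one on $I$ and supported in the neighborhood used above. Cauchy's estimates bound the first two derivatives of $\zeta(\chi_j-1)$ by $C\Lambda_j$. Its Fourier series $\sum_mK_{jm}e^{ikm}$ thus has $|K_{jm}|\le C\Lambda_j/(1+m^2)$. Substituting the series in Eq.~(\ref{beams}) gives $\psi_j=\phi_j+\sum_mK_{jm}\phi_{j+m}$, and so
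\begin{equation}
|\psi_j(z)-\phi_j(z)|\le C\Lambda_j\sum_m\frac{|\phi_{j+m}(z)|}{1+m^2}.
\label{envelope}
\end{equation}
The disorder acts as a short-range filter that does not depend on $z$. Squaring, averaging and using Young's inequality, we obtain $\langle\|\psi(z)-\phi(z)\|^2\rangle\le CU^2\|\phi\|^2$. In particular, $\|\psi(z)\|$ is almost surely locally integrable in $z$. Since $\psi$ solves Eq.~(\ref{model}) at every site and $H$ is bounded, $\psi(z)=e^{iHz}\psi(0)$.

For a beam centred at $k_0\in I$, let $\sigma_k^2=\int(k-k_0)^2|\hat\phi|^2dk/\int|\hat\phi|^2dk$. The function $[\chi_j(k)-\chi_j(k_0)]/(k-k_0)$ is analytic and bounded by $C\Lambda_j$. We may therefore repeat the argument with this function in place of $\chi_j-1$ and with the spectrum $(k-k_0)\hat\phi$. Together, these steps prove our main result.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the $u_j$ be independent, with zero mean and $|u_j|\le U$, and let the gain and loss be given by Eq.~(\ref{design}). Almost surely, the waves (\ref{bloch}) exist for all $0<k<\pi$. Every beam $\psi$ of the form (\ref{beams}) solves Eq.~(\ref{model}) exactly, and for all real $z$}
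\begin{align}
\Big\langle\sum_j|\psi_j(z)-\phi_j(z)|^2\Big\rangle&\le CU^2\|\phi\|^2,\label{main1}\\
\Big\langle\sum_j|\psi_j(z)-\chi_j(k_0)\phi_j(z)|^2\Big\rangle&\le CU^2\sigma_k^2\|\phi\|^2 .\label{main2}
\end{align}
\emph{The constant is independent of $z$ and of the length of the disordered region, which may be infinite.}
\medskip

Equation (\ref{main2}) expresses shape preservation at arbitrary disorder strength. The Gaussian beam of width $\sigma$ used in Ref.~\cite{source}, with its exponentially small spectral tails outside $I$ removed, has $\sigma_k\simeq1/\sigma$. At every distance it equals the clean beam times the fixed speckle pattern $\chi_j(k_0)$, up to a root-mean-square error of order $1/\sigma$.

If the $u_j$ are identically distributed, $\chi_j$ has the same law at every site. We can then replace $\chi_j$ by $\chi_0$ under the average, and Parseval's identity gives
\begin{equation}
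\langle\|\psi(z)-\phi(z)\|^2\rangle=2\pi\int_I|\hat\phi(k)|^2\,\langle|\chi_0(k)-1|^2\rangle\,dk .
\end{equation}
The mean distortion is exactly independent of $z$, and by the same argument so is the mean power. To estimate its size, we insert the linear terms of Eq.~(\ref{lin}) in the first iterate of Eq.~(\ref{volterra}). A Fourier component $u_j=e^{iqj}$ with $-2\pi<q<0$ contributes $-i\tan[(2k+q)/4]\,e^{iqj}$ to $\chi_j$. The remaining terms have root mean square $O(U^2)$, so integration over $q$ gives
\begin{equation}
\langle|\chi_0(k)-1|^2\rangle=\left(\frac{4}{\pi\sin k}-1\right)\langle u_0^2\rangle+O(U^3).
\end{equation}
At the band centre the prefactor is about $0.27$.

The finite samples of Ref.~\cite{source} are a special case. If $u_j=0$ outside $1\le j\le M$, Eqs.~(\ref{kernel}) and (\ref{lin}) bound the integrand of $X_j$ by an integrable function of $s$ that is independent of $j$. For fixed $s$ the integrand vanishes as $|j|\to\infty$, by continuity in the shifted data. Thus $\Lambda_j\to0$ and $\chi_j\to1$ on both sides of the sample, which means zero reflection and unit transmission amplitude at every $k$. Each $\phi_j(z)$ vanishes as $|z|\to\infty$, so Eq.~(\ref{envelope}) also gives $\|\psi(z)-\phi(z)\|\to0$ for each realization.

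\section{General off-diagonal disorder}

When the couplings themselves are independent, $u_j$ is a random walk and is no longer bounded. We now allow $v_j=\ln c_j$ to be any stationary ergodic sequence with $|v_j|\le V$, and choose units in which $\langle v_j\rangle=0$. Localization is measured by the Lyapunov exponent, or inverse localization length,
\[
L(E)=\lim_{N\to\infty}\frac1N\langle\ln\|\mathcal T_N\|\rangle,\qquad \mathcal T_N=T_N\cdots T_1 .
\]
Since $\det\mathcal T_N=c_0/c_N$, we always have $L\ge0$.

\emph{Construction.} Consider first stationary bounded $u_j$. Equation (\ref{toda}) gives
\[
\left(\tfrac12\gamma_j^2-c_j^2\right)'=2\left(c_j^2\gamma_{j+1}-c_{j-1}^2\gamma_j\right),
\]
and the right side has zero mean. Since $H(s)\to H_0$, at every $s$ we have the sum rule
\begin{equation}
\langle\gamma_j^2\rangle=2\langle c_j^2-1\rangle .
\label{sum}
\end{equation}

For general couplings we use the bounded stationary data
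\[
u_j^{(n)}=-\sum_{l=0}^{n-1}\Big(1-\frac ln\Big)v_{j+l},\qquad\text{for which}\qquad v_j^{(n)}=v_j-\frac1n\sum_{l=1}^nv_{j+l}.
\]
By the ergodic theorem $v_j^{(n)}\to v_j$ in mean. By Eq.~(\ref{max}) the corresponding flows satisfy $|v_j^{(n)}(s)|\le2V$.

Each flow obeys $v''=-2\Delta e^{2v}$. Let $d=v^{(n)}-v^{(m)}$ and $F=e^{2v^{(n)}}-e^{2v^{(m)}}$, which have the same sign. In the sense of distributions,
\[
|d_j|''\ge\mathrm{sgn}(d_j)\,d_j''\ge-2\Delta|F_j| .
\]
The last term has zero mean. Thus $\langle|d_j(s)|\rangle$ is convex and bounded on $s\ge0$, and hence nonincreasing. It follows that $v_j^{(n)}(s)$ converges in mean square, uniformly in $s$. Each approximant decays by Eq.~(\ref{relax}), so $\sup_n\langle v_j^{(n)}(s)^2\rangle\to0$ as $s\to\infty$. By Eq.~(\ref{sum}) the same holds for $\gamma_j^{(n)}(s)$.

Now use the identity
\[
\gamma_j^{(n)}(s)=\gamma_j^{(n)}(S)-2\int_s^S\nabla^-e^{2v_j^{(n)}}d\tau .
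\]
For large $S$ the first term is small uniformly in $n$, and for fixed $S$ the integral converges as $n\to\infty$. Therefore $\gamma_j^{(n)}(s)$ also converges in mean square, uniformly on bounded intervals of $s$. The limit is a stationary solution of Eq.~(\ref{toda}) in integrated form, and so has a continuously differentiable version. It starts from the given couplings, obeys Eq.~(\ref{sum}), and has $\langle v_j^2+\gamma_j^2\rangle\to0$ as $s\to\infty$. We take $\epsilon_j=i\gamma_j(0)$ as before.

\emph{Delocalization.} Let $G_j'=A_jG_j$ with $G_j(0)=1$. Equation (\ref{zc}) gives $\mathcal T_N(s)=G_N(s)\mathcal T_N(0)G_0(s)^{-1}$. The quantities $\ln\|G_j^{\pm1}(s)\|$ are at most $\int_0^s\|A_j\|d\tau$, whose mean is finite and independent of $j$. Hence $L(E)$ does not depend on $s$. By subadditivity,
\[
L(E)\le\frac1N\langle\ln\|\mathcal T_N(s)\|\rangle\qquad\text{for all $N$ and $s$.}
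\]
For fixed $N$ the logarithm is bounded in mean square as $s\to\infty$, so its mean tends to the clean value. For $-2\le E\le2$ the clean matrices grow at most linearly in $N$. Letting $N\to\infty$ gives $L(E)=0$.

\emph{Optimality.} Conversely, let $\epsilon_j$ be any bounded complex potential, jointly stationary with the couplings, for which $L=0$ on $[-2,2]$. The function $L$ is subharmonic in $E$, being the decreasing limit of the subharmonic functions $2^{-n}\langle\ln\|\mathcal T_{2^n}\|\rangle$ \cite{craig}.

For large $|E|$, the ratio $m_j=c_jf_{j+1}/f_j$ of the growing solution is the solution $m_j=E+O(1)$ of $m_j=E-\epsilon_j-c_{j-1}^2/m_{j-1}$, and $L=\langle\ln|m_j|\rangle$. Subtracting the exponent $L_0$ of the clean lattice, we find
\begin{equation}
L-L_0=-\mathrm{Re}\left[\frac{\langle\epsilon_j\rangle}{E}+\frac{\langle\epsilon_j^2\rangle+2\langle c_j^2-1\rangle}{2E^2}\right]+O(|E|^{-3}).
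\end{equation}
Outside $[-2,2]$, $L_0$ is harmonic and so $L-L_0$ is subharmonic. Its upper limit on the interval is at most zero, and it vanishes at $E=\infty$, which is an interior point of this domain on the Riemann sphere. The maximum principle forces $L=L_0$. Therefore
\begin{equation}
\langle\epsilon_j\rangle=0,\qquad \langle(\mathrm{Im}\,\epsilon_j)^2\rangle=2\langle c_j^2-1\rangle+\langle(\mathrm{Re}\,\epsilon_j)^2\rangle .
\label{necessary}
\end{equation}

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\ln c_j$ be stationary, ergodic and bounded, with zero mean. There is a stationary gain-loss profile, determined by the couplings, with $\langle\gamma_j^2\rangle=2\langle c_j^2-1\rangle$ and $L(E)=0$ for every $E\in[-2,2]$. Every bounded stationary potential with $L=0$ on this interval satisfies Eq.~(\ref{necessary}), and so uses at least as much mean-square gain and loss.}
\medskip

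By Jensen's inequality $\langle c_j^2\rangle>1$ for any nontrivial disorder, so no real potential can satisfy Eq.~(\ref{necessary}). The same condition tests the design of Ref.~\cite{source}. A CI-wave $e^{ik_0j}$ requires
\[
\epsilon_j=2\cos k_0-c_je^{ik_0}-c_{j-1}e^{-ik_0}.
\]
Since $\langle c_j\rangle>1$, the first condition in Eq.~(\ref{necessary}) forces $k_0=\pi/2$. The second then reads $\langle c_jc_{j-1}\rangle=1$, which by Jensen's inequality holds only if $c_jc_{j-1}=1$ for all $j$. Apart from this periodic dimer chain, the CI design always leaves $L>0$ somewhere in the band.

\section{Discussion and conclusions}

We have shown that a static pattern of gain and loss removes the localization caused by random couplings at all energies of the band at once. For positional disorder the gain is bounded, the spectrum is real, and forward beams keep their shape over unlimited distances, up to a fixed speckle pattern. The profile is the limit of the convex minimizations (\ref{action}), and its mean-square strength is fixed by a sum rule.

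The restriction to coupling disorder cannot simply be dropped. Suppose that $(-1)^j\mathrm{Re}\,\epsilon_j\ge w>0$, and let $Hf=Ef$ with $-w<E<w$. Multiply by $\bar f_j$, take the real part, and set $Q_j=(-1)^{j+1}c_j\mathrm{Re}(\bar f_jf_{j+1})$. This gives $Q_j-Q_{j-1}\ge(w-|E|)|f_j|^2$, whatever the gain and loss. For bounded couplings $Q_j$ is thus nondecreasing, with $|Q_j|\le\mathrm{const}\cdot(Q_{j+1}-Q_{j-1})$, and every nonzero solution grows exponentially in at least one direction. Gain and loss therefore cannot open the full band for arbitrary real on-site disorder. We make no positive claim for the diagonal case of Ref.~\cite{source}.

Our construction has other limits. The intensity inside the medium is not constant, and for a finite sample the gain and loss have decaying tails in the leads. The constants in Theorem 2 grow with the disorder and near the band edges. That theorem concerns the exact beams (\ref{beams}); backward waves and launching errors are controlled only by the subexponential bound of Theorem 1. In the setting of Theorem 3 we have not shown that the profile is bounded, nor proved a beam estimate. The tolerance to fabrication errors remains to be studied, and would be the next step towards a test in arrays with channel-resolved gain and loss.

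\end{document}
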